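\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}
\newcommand{\br}{\mathbf r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Exact binding threshold and stability of two-dimensional nonlocal multisolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when two out-of-phase two-dimensional solitons bind in a medium with Helmholtz (thermal) nonlocal response. A dipole exists if and only if the scaled propagation constant $\lambda$ exceeds one. The pair has positive binding energy if and only if its power exceeds $2\int Q^2$, where $Q$ is the ground state of $-\Delta Q+Q=Q^2$. Just above the threshold the dipole is spectrally stable against all perturbations, although simulations had placed this range outside the stability window. Necklaces with any even number of lobes exist for all $\lambda>1$. The tripoles, quadrupoles and larger necklaces that emerge at $\lambda=1$ are unstable near that point. All results are proved analytically.
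\end{abstract}

Two beams of opposite phase repel each other in a local self-focusing medium. In a nonlocal medium each beam also induces a broad waveguide that attracts the other, and the two forces can balance. Such a response occurs in nematic liquid crystals \cite{Conti} and in partially ionized plasmas \cite{Litvak}. Scalar multipoles have been observed in a thermal optical medium \cite{Rotschild}, and in liquid crystals attraction has been turned into repulsion by reducing the degree of nonlocality \cite{Hu}.

Two-dimensional bound states go back to Ref.~\cite{Mironov}. For the Helmholtz response they have been studied by simulations and trial functions, with differing conclusions. Kartashov et al.\ \cite{Kartashov} reported that all scalar multipoles are unstable. Lashkin, Yakimenko and Prikhodko \cite{LYP} found stable dipoles for $1.9\lesssim\lambda\lesssim4$, splitting below this window, and unstable tripoles and quadrupoles. They estimated the threshold power of $S$ bound solitons at about $S$ times that of one soliton. Stabilization by rotation and by the sample geometry was examined in Refs.~\cite{Skupin,Ye}.

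In one dimension the stationary equations, which also describe quadratic solitons \cite{Nikolov}, have multipulse solutions when the response decays more slowly than the field \cite{Yew}. An effective-particle theory predicts a critical nonlocality there \cite{Rasmussen}. In higher dimensions the radial solutions are well studied \cite{Zhao}, and the positive one is now known to be unique and nondegenerate \cite{ChenWang}. Odd and dihedral solutions have been constructed for power-law kernels \cite{GVS,Xia}, which have no threshold in $\lambda$. We know of no proof of a sharp threshold for, or of the stability of, a two-dimensional multisoliton with the Helmholtz response.

In this Letter we supply both. Results 1 and 2 give the exact thresholds in propagation constant and in binding power, and involve no small parameter. Result 3 shows that linearly stable dipoles exist arbitrarily close to $\lambda=1$, so that $1.9$ is not a lower limit for stability. Result 4 proves that the tripoles and necklaces near the threshold are unstable.

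The model is
\begin{equation}\label{model}
i\Psi_z+\Delta\Psi+\theta\Psi=0,\qquad \alpha^2\theta-\Delta\theta=|\Psi|^2,
\end{equation}
where $\Delta$ is the Laplacian in $\br=(x,y)$. We scale $\alpha$ to one. To restore it, multiply the propagation constants and powers below by $\alpha^2$. Then $\theta=G|\Psi|^2$, where $G=(1-\Delta)^{-1}$ has the positive kernel $K_0(r)/2\pi$ of unit integral. With $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ the norm and product of $L^2$, put
\[
N=\|\Psi\|^2,\qquad T=\|\nabla\Psi\|^2,\qquad P=\int\theta|\Psi|^2,\qquad H=T-P/2 .
\]
The Young and Gagliardo--Nirenberg inequalities give $P\le C\|\Psi\|_{L^{8/3}}^4\le CN^{3/2}T^{1/2}$. Equations (\ref{model}) are globally well posed in $H^1$ and conserve the power $N$ and the Hamiltonian $H$ \cite{Cazenave}.

Real stationary states $\Psi=\psi e^{i\lambda z}$, $0\ne\psi\in H^1$, satisfy
\begin{equation}\label{stat}
(\lambda-\Delta)\psi=\theta\psi,\qquad (1-\Delta)\theta=\psi^2 ,
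\end{equation}
and belong to every $H^k$. With $a=\|\nabla\theta\|^2$ and $b=\|\theta\|^2$, the energy and virial identities read
\begin{equation}\label{virial}
P=T+\lambda N=a+b,\qquad b=2T .
\end{equation}
Hence $\lambda>0$, and $\psi$ and its derivatives are $O(e^{-\kappa r})$ for every $\kappa<\sqrt\lambda$.

For $m\ge1$ let $\Omega_m$ be the wedge $|\arg(x+iy)|<\pi/2m$. Let $\mathcal X_m$ consist of the $H^1$ functions that are odd under the reflections in its sides. We also set $\Omega_0=\mathbb R^2$ and $\mathcal X_0=H^1$. A \emph{$2m$-pole}, or necklace, is a solution of (\ref{stat}) in $\mathcal X_m$ that is positive in $\Omega_m$. It is a dipole for $m=1$ and a quadrupole for $m=2$. Define
\[
E_m(N)=\inf\{H(u):u\in\mathcal X_m,\ \|u\|^2=N\}.
\]
Spreading out a trial function gives $E_0\le0$. Two disjoint copies of opposite sign show that the binding energy $2E_0(N/2)-E_1(N)$ is nonnegative.

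At $\lambda=1$, Eqs.~(\ref{stat}) are solved by $\psi=\theta=Q$, the positive radial solution of $(1-\Delta)Q=Q^2$. Write $N_Q=\|Q\|^2$. By (\ref{virial}), $T(Q)=N_Q/2$ and $H(Q)=-N_Q/4$. We use two classical facts \cite{Kwong,Weinstein}. The operator $1-\Delta-2Q$ has one negative eigenvalue, and its kernel is spanned by $Q_x,Q_y$. Also,
\begin{equation}\label{GN}
\int|u|^3\le\frac{3}{\sqrt{2N_Q}}\,\|\nabla u\|\,\|u\|^2 ,
\end{equation}
with equality only for multiples of translates and dilates of $Q$.

\begin{result}
A dipole exists if and only if $\lambda>1$. For every $\lambda>1$ and $m\ge2$ there is also a $2m$-pole.
\end{result}

\begin{result}
The following are equivalent: $E_1(N)$ is attained; the binding energy is positive; $N>2N_Q$. For all $m\ge1$ and $N>2mN_Q$, the value $E_m(N)$ is attained. The minimizers are $2m$-poles up to a constant phase, and their set is Lyapunov stable in $\mathcal X_m$. Every dipole, minimizing or not, has $N>\frac32N_Q$.
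\end{result}

For orientation only, the standard value $N_Q\approx31.0$ puts the binding threshold at about $62$. Twice the threshold of one soliton, that is, twice the Townes power, is about $23.4$.

We first exclude dipoles with $\lambda\le1$. The tool is the balance of forces across the nodal line, an identity of the type used in Ref.~\cite{EL}. For $f\in H^2$, constant $\mu$ and $\Omega=\Omega_1=\{x>0\}$, integration by parts gives
\begin{equation}\label{rellich}
2\int_\Omega f_x\,(\mu-\Delta)f=\int_{x=0}(f_x^2-f_y^2-\mu f^2)\,dy .
\end{equation}
Apply this to $\psi$ and to $\theta$. Since $\psi=\theta_x=0$ at $x=0$ and $\int_\Omega(\theta\psi^2)_x=0$, we get the first equality in
\begin{equation}\label{force}
2\int_{x=0}\psi_x^2\,dy=\int_{x=0}(\theta_y^2+\theta^2)\,dy=\int_{x=0}\chi_x^2\,dy,
\qquad \chi=G(\psi|\psi|).
\end{equation}
The second is (\ref{rellich}) for $h=\theta-\chi$, because $\chi$ is odd in $x$ and $(1-\Delta)h=0$ in $\Omega$. Moreover, $h=G(\psi^2-\psi|\psi|)>0$, and in $\Omega$
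\[
(1-\Delta)\chi=\psi^2,\qquad (1-\Delta+\psi)(\psi-\chi)=(1-\lambda+h)\psi .
\]
If $\lambda\le1$, the maximum principle gives $\psi\ge\chi\ge0$ in $\Omega$, so $\psi_x\ge\chi_x\ge0$ at $x=0$. All terms of (\ref{force}) must then vanish. This is impossible, since $\theta>0$.

Existence follows from a variational analysis, in which we adapt the cut-off and induction scheme of Refs.~\cite{GVS,Xia}. To treat fixed $\lambda>1$ and fixed power together, let $(\mathcal F,\mathcal C)$ be either $(P,\,T+\lambda N)$ or $(-H,\,N)$, and set
\[
M_m(s)=\sup\{\mathcal F(u):u\in\mathcal X_m,\ \mathcal C(u)=s\}.
\]
In both cases $\mathcal F(\sqrt t\,u)\le t^2\mathcal F(u)$ for $0\le t\le1$, so $M_m(ts)\le t^2M_m(s)$.

If $u$ is a maximizer, so is the function in $\mathcal X_m$ that equals $|u|$ in $\Omega_m$. By the strong maximum principle $|u|>0$ there, and the equality $|\nabla u|=|\nabla|u||$ makes the phase constant. By symmetric criticality, a multiple of $u$ solves (\ref{stat}). For $m\ge1$ it is a $2m$-pole.

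We claim that maximizing sequences are precompact in $H^1$, up to translations that preserve $\mathcal X_m$, provided that $M_m(s)>0$ and
\begin{equation}\label{strict}
M_m(s)>2mM_0\Big(\frac{s}{2m}\Big)\ \text{ if } m\ge1,\qquad
M_m(s)>mM_1\Big(\frac sm\Big)\ \text{ if } m\ge2 .
\end{equation}
Such a sequence $u_n$ is bounded, and $P(u_n)$ stays away from zero. By Lions' lemma \cite{Lions}, $u_n(\cdot+\br_n)\rightharpoonup v\ne0$ along a subsequence. Using the symmetries and bounded shifts, we may assume one of three cases:
\begin{itemize}
\item $\br_n=0$; put $(k,l)=(1,m)$.
\item $m\ge2$ and $\br_n\to\infty$ along a side of $\Omega_m$; put $(k,l)=(m,1)$.
\item $m\ge1$, $\br_n\in\Omega_m$ and $\operatorname{dist}(\br_n,\partial\Omega_m)\to\infty$; put $(k,l)=(2m,0)$.
\end{itemize}
In each case $v\in\mathcal X_l$ up to a rotation. Subtract from $u_n$ the $k$ signed images of $v(\cdot-\br_n)$, and call the remainder $u_n'\in\mathcal X_m$. The Brezis--Lieb splitting gives $\mathcal C(u_n')\to(1-t)s$, where $t=k\,\mathcal C(v)/s\in(0,1]$, and $\mathcal F(u_n)=k\mathcal F(v)+\mathcal F(u_n')+o(1)$. Therefore
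\begin{equation}\label{split}
M_m(s)\le t^2\,kM_l(s/k)+(1-t)^2M_m(s).
\end{equation}
By (\ref{strict}) this forces $k=1$ and $t=1$. Then $\mathcal C(u_n')\to0$ and $P(u_n')\to0$. Since $\mathcal F(v)\le M_m(s)$, also $T(u_n')\to0$, which proves the claim.

To verify (\ref{strict}), let $(k,l)=(2,0)$ if $m=1$ and $(k,l)=(m,1)$ if $m\ge2$. Suppose that $M_l(s/k)$ has a maximizer $v$ with propagation constant $\lambda>1$, and choose $1<\kappa<\sqrt\lambda$. Cut $v$ off radially in $\rho-1\le r\le\rho$ and restore the constraint by a constant factor. This changes $v$ by $O(e^{-\kappa\rho})$ in $H^1$. Since $v$ is a constrained critical point, it changes $\mathcal F$ by $O(e^{-2\kappa\rho})$.

Now form an element of $\mathcal X_m$ from $k$ copies in touching discs. For $m=1$ take opposite copies centered at $(\pm\rho,0)$. For $m\ge2$ place the dipole at distance $\rho/\sin(\pi/m)$ from the origin, with its nodal line along a side of $\Omega_m$, and rotate it by multiples of $2\pi/m$. All cross terms in $P$ are positive, so
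\[
M_m(s)\ge kM_l(s/k)+cK_0(2\rho+2)-Ce^{-2\kappa\rho}>kM_l(s/k)
\]
for large $\rho$. At fixed $\lambda>1$ we conclude in turn that $M_0$, $M_1$ and every $M_m$ are attained. This proves Result 1.

We turn to Result 2. For any $u$, with $\theta=G|u|^2$, we have $P=a+b$. H\"older's inequality and (\ref{GN}) give, when $\|u\|^2=N_Q$,
\begin{equation}\label{Qmin}
P\le\frac3{\sqrt2}\,a^{1/6}b^{1/3}T^{1/3}N_Q^{1/6}\le\frac{a+b}2+T+\frac{N_Q}4 .
\end{equation}
The last step is the weighted inequality of arithmetic and geometric means. Thus $E_0(N_Q)=-N_Q/4=H(Q)$. Equality requires $T=N_Q/2$ and equality in (\ref{GN}), so $Q$ is the only minimizer up to phase and translation.

If $\psi$ solves (\ref{stat}), then $H(\sqrt t\,\psi)=H-\lambda N(t-1)-P(t-1)^2/2$. Hence a multiple $u$ of $\psi$ with a different power obeys
\begin{equation}\label{tangent}
H(u)<H(\psi)-\lambda\,[N(u)-N(\psi)] .
\end{equation}
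For $N>N_Q$ this gives $E_0(N)<E_0(N_Q)-(N-N_Q)<0$, so $E_0(N)$ is attained. Applied to a minimizer, (\ref{tangent}) gives $E_0(N_Q)<E_0(N)+\lambda(N-N_Q)$, and so $\lambda>1$. Dipoles have $\lambda>1$ by Result 1. The induction above therefore works at every power $N>2mN_Q$. It yields strict binding and compactness of minimizing sequences. Stability of the set of minimizers then follows from the conservation of $H$ and $N$ \cite{CL}.

The converse rests on the following inequality:
\begin{equation}\label{key}
H>-N/4\quad\text{for every dipole with } N\le2N_Q .
\end{equation}
Put $n=N/2$ and $v=\theta-\psi$ in $\Omega$. Since $(1-\Delta+\psi)v=(\lambda-1)\psi>0$ and $v>0$ at $x=0$, we have $v>0$. We build from the dipole a single beam $\phi\in H^1(\mathbb R^2)$:
\[
\phi=\psi+v/3\quad(x>0),\qquad \phi(x,y)=v(-x,y)/3\quad(x<0).
\]
Its power is $n'=n+\frac23\int_\Omega v\phi$. Expanding the squares gives
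\begin{align*}
\tfrac12H+n&=\|\psi\|_{H^1(\Omega)}^2+\tfrac12\|\theta\|_{H^1(\Omega)}^2-\int_\Omega\theta\psi^2\\
&=\tfrac32\|\nabla\phi\|^2+\tfrac32n'+\tfrac16\|v\|_{H^1(\Omega)}^2-\int_\Omega\theta\psi^2 .
\end{align*}
In $\Omega$ we have $\phi^3-\theta\psi^2=\frac13v^2(\psi+v/9)\ge v^2\phi^2/(3\theta)$. Also $\int_\Omega\theta=n$, because the kernel has unit integral. The Cauchy--Schwarz inequality, and (\ref{GN}) with $n\le N_Q$, now give
\[
\int_\Omega(\phi^3-\theta\psi^2)\ge\frac{3(n'-n)^2}{4n},\qquad
\int_\Omega\phi^3\le\frac32\|\nabla\phi\|^2+\frac{3n'^2}{4n}.
\]
On substitution all terms containing $n'$ cancel. What remains is $\frac12H+n\ge\frac34n+\frac16\|v\|_{H^1(\Omega)}^2$, which proves (\ref{key}).

Since $E_1(2N_Q)\le2H(Q)=-N_Q/2$, inequality (\ref{key}) shows that $E_1(2N_Q)$ is not attained. Positive binding energy implies attainment by (\ref{strict}), so $E_1(2N_Q)=2H(Q)$. Suppose that $E_1(N)$ is attained for some $N<2N_Q$. The minimizer is a dipole, so its $\lambda$ exceeds one. Applying (\ref{tangent}) first to it and then to $Q$, we find
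\[
E_1(2N_Q)<2E_0(N/2)-\lambda(2N_Q-N)<2H(Q)-(\lambda-1)(2N_Q-N),
\]
a contradiction. This proves the equivalence in Result 2.

For the last assertion, apply (\ref{GN}) to $\theta$ and to each lobe of a dipole. With $b=2T$, H\"older's inequality gives $P^6\le729\,aT^4N^4/(8N_Q^3)$. In terms of $t=T/P\in(0,\frac12)$, Eqs.~(\ref{virial}) turn this into
\[
\lambda\le\frac{729}{8}\Big(\frac N{N_Q}\Big)^3t^4(1-t)(1-2t).
\]
The polynomial is largest at $t=(15-\sqrt{33})/24$, where it is below $1/320$. Thus $N\le\frac32N_Q$ would imply $\lambda<1$. Result 2 is proved.

We now allow perturbations that break the symmetry. Substituting $\Psi=(\psi+u+iv)e^{i\lambda z}$, linearizing, and seeking $u,v\propto e^{\sigma z}$, we obtain
\begin{equation}\label{lin}
L_-v=\sigma u,\quad L_+u=-\sigma v,\qquad
L_-=\lambda-\Delta-G\psi^2,\quad L_+=L_--2\psi\,G(\psi\,\cdot\,).
\end{equation}
This is a relatively compact perturbation of the free problem, so any spectrum off the imaginary axis consists of eigenvalues. Spectral stability means that there are none.

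\begin{result}
There is $\lambda_0>1$ and a family of dipoles, $1<\lambda<\lambda_0$, such that as $\lambda\to1$
\begin{equation}\label{dist}
\psi=Q(x-\tfrac d2,y)-Q(x+\tfrac d2,y)+o(1)\ \text{ in } H^2,\qquad d\sim\frac{2\ln2}{\lambda-1}.
\end{equation}
These dipoles are spectrally stable, with no restriction on the perturbation. They are also nonlinearly stable in $H^1$, up to phase and rotation, among fields with $\Psi(-\br)=-\Psi(\br)$. For $N$ slightly above $2N_Q$, every minimizer for $E_1(N)$ belongs to this family up to phase and translation.
\end{result}

\begin{result}
For $\lambda>1$ close to one there is a collinear tripole with signs $+,-,+$. For each $m\ge2$ and $\lambda>1$ close to one there is a $2m$-pole with lobes at the vertices of a regular polygon. In both cases the lobes tend to $\pm Q$, their spacing is as in (\ref{dist}), and (\ref{lin}) has an eigenvalue $\sigma>0$.
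\end{result}

Consider first the monopole $\psi=Q$. Here $L_-\ge0$, with kernel spanned by $Q$. In terms of the operator $\mathcal B=G^{1/2}QG^{1/2}\ge0$,
\[
G^{1/2}L_+G^{1/2}=(1-2\mathcal B)(1+\mathcal B).
\]
Thus $L_+$ has the same kernel and number of negative eigenvalues as $1-\Delta-2Q$, a special case of Ref.~\cite{ChenWang}. Partial fractions and $(1-\Delta-2Q)(Q+\frac12\br\cdot\nabla Q)=-Q$ give
\[
\ip{L_+^{-1}Q}{Q}=-\tfrac13N_Q+\tfrac13\ip{(1-\Delta+Q)^{-1}Q}{Q}<0 .
\]
This is the Vakhitov--Kolokolov condition. It makes $L_+$ coercive on functions orthogonal to $Q$ and $\nabla Q$ \cite{Weinstein}.

The implicit function theorem continues $Q$ to a radial solution $q$ of (\ref{stat}) for $\lambda\ge1$ close to one. Let $\vartheta=Gq^2$. We write $O^*(e^{-\rho})$ for a quantity that is $O(e^{-(1-\eta)\rho})$ for every $\eta>0$, uniformly in $\lambda$. By the comparison principle and elliptic estimates, $q$, $\vartheta$ and all their derivatives are $O^*(e^{-r})$.

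We assemble multisolitons by the Lyapunov--Schmidt method \cite{FW}. Take centers $X=(\br_1,\dots,\br_S)$ with mutual distances $r_{ij}$, the least of which is $d$, and signs $g_j=\pm1$. Put $q_j=q(\cdot-\br_j)$, $\vartheta_j=Gq_j^2$ and $U=\sum g_jq_j$. Let $\Pi$ project orthogonally off all components of the $\nabla q_j$. If $\lambda-1$, $1/d$ and $\|w\|_{H^2}$ are small, the operators $L_\pm$ built on $U+w$ satisfy
\begin{align}
\ip{L_-u}{u}&\ge c\|u\|_{H^1}^2-C\sum\ip{u}{q_j}^2,\label{cm}\\
\ip{L_+u}{u}&\ge c\|u\|_{H^1}^2-C\sum\big(\ip{u}{q_j}^2+|\ip{u}{\nabla q_j}|^2\big),\label{cp}\\
\|\Pi L_+u\|&\ge c\|u\|_{H^2}\quad\text{if }\Pi u=u,\label{inv}
\end{align}
with uniform constants $c,C>0$.

To see this, let $\lambda\to1$, $d\to\infty$ and $w\to0$ along a sequence. Up to $o(1)$ in operator norm, $L_\pm-(1-\Delta)$ is a sum of $S$ translates of the corresponding operator for $Q$, which is compact from $H^1$ to $L^2$. For bounded $u_n$, let $u^j$ be the weak limits of $u_n(\cdot+\br_j)$. Both $\ip{L_\pm u_n}{u_n}$ and $\|u_n\|_{H^1}^2$ split, up to $o(1)$, into the monopole contributions of the $u^j$ and the squared $H^1$ norm of the remainder. Hence (\ref{cm}) and (\ref{cp}) follow from the monopole case. If (\ref{inv}) failed along unit vectors $u_n\in H^2$, then $L_+u_n\to0$, because $L_+\nabla q_j\to0$. Each $u^j$ would lie in the monopole kernel and be orthogonal to it. Thus $u^j=0$ and $(1-\Delta)u_n\to0$, a contradiction.

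Let $F(u)=(\lambda-\Delta-Gu^2)u$, which is half the gradient of the action $\mathcal A=H+\lambda N$. Each term of $F(U)$ contains a product $\vartheta_iq_j$ or $q_iq_j$ with $i\ne j$. So $F(U)$ and its $X$-derivatives are $O^*(e^{-d})$ in $L^2$. By (\ref{inv}) and the contraction principle, the equations
\begin{equation}\label{LS}
F(U+w)=\sum\boldsymbol\beta_j\cdot\nabla q_j,\qquad \Pi w=w
\end{equation}
have a unique small solution $(w,\boldsymbol\beta)$, with $w\in H^2$. It is smooth in $X$. Differentiating (\ref{LS}) and using (\ref{inv}) again shows that it is $O^*(e^{-d})$ together with its $X$-derivatives.

Put $\psi_X=U+w$ and $W(X)=\mathcal A(\psi_X)$. The matrix of products of the $\nabla q_j$ with the $X$-derivatives of $\psi_X$ is close to an invertible diagonal one. Hence $\psi_X$ solves (\ref{stat}) exactly when $\nabla W=0$. At such a point, the derivative $Z=\partial_t\psi_{X(t)}$ along a path of bounded speed satisfies
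\begin{equation}\label{hess}
2\ip{L_+Z}{Z}=\partial_t^2W,\qquad \|L_+Z\|=O^*(e^{-d}).
\end{equation}

We next expand $W$; all error bounds below hold with two derivatives. We have $W=\mathcal A(U)+O^*(e^{-2d})$. In $\mathcal A(U)$, the terms $\ip{q_iq_j}{G(q_kq_l)}$ with $i\ne j$, $k\ne l$ are $O^*(e^{-2d})$. The terms $\int\vartheta_kq_iq_j$ with distinct indices are $O^*(e^{-p})$, where $p\ge3d/2$ is the least half-perimeter of a triple of centers. The remaining interaction of a pair is $-\int\vartheta_iq_j^2-2g_ig_j\int\vartheta_iq_iq_j$. These two integrals are the values at distance $r_{ij}$ of $G(q^2*q^2)$ and $(\lambda-\Delta)^{-1}(\vartheta q*\vartheta q)$.

For radial $f=O^*(e^{-2r})$ and $1\le\kappa\le3/2$, the radial Green function gives
\[
(\kappa^2-\Delta)^{-1}f=K_0(\kappa r)\int_0^\infty I_0(\kappa s)f(s)\,s\,ds+O^*(e^{-2r}).
\]
Therefore
\begin{equation}\label{W}
W=S\mathcal A(q)-\sum_{i<j}\big[AK_0(r_{ij})+2g_ig_jBK_0(\sqrt\lambda\,r_{ij})\big]+O^*(e^{-2d})+O^*(e^{-p}),
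\end{equation}
where the last term is absent for $S=2$. Since $\vartheta=q$ at $\lambda=1$, the coefficients $A$ and $B$ tend to the same positive limit.

Take a pair, three equally spaced collinear points, or a regular $2m$-gon, with alternating signs and spacing $d$. By uniqueness in (\ref{LS}), $\psi_X$ and $W$ respect the symmetries of the configuration. It is thus enough to solve $W'(d)=0$. Non-neighbors are at least $\sqrt2\,d$ apart. If there are $\ell$ neighboring pairs, then
\[
W'(d)=\ell AK_1(d)\,[1-\varrho(d)],\qquad
\varrho=\frac{2B\sqrt\lambda\,K_1(\sqrt\lambda\,d)}{AK_1(d)}+O(e^{-d/3}).
\]
With $\epsilon=\sqrt\lambda-1$, the expansion of $K_1$ gives
\[
\varrho=2e^{-\epsilon d}(1+o(1))+O(e^{-d/3}),\qquad
\varrho'=-[\epsilon+O(d^{-2})]\varrho+O(e^{-d/3}).
\]
For small $\epsilon>0$ there is consequently exactly one large root, and at this root
\begin{equation}\label{root}
\epsilon d\to\ln2,\qquad W''(d)\sim\ell\epsilon AK_1(d)>0 .
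\end{equation}
This constructs the solutions in Results 3 and 4. For the pair and the polygon, (\ref{cm}) shows that $L_-$ has at most one eigenvalue below $c$ in $\mathcal X_m$. Its zero mode $\psi$ is then the Dirichlet ground state in $\Omega_m$, so $\psi$ is a $2m$-pole.

To identify the minimizers, let $N\downarrow2N_Q$. After normalization they form a minimizing sequence for $E_1(2N_Q)=2E_0(N_Q)$, which is not attained. In (\ref{split}) only $k=2$, $t=1$ is possible. As before, the remainder tends to zero in $H^1$, and the profile minimizes $E_0(N_Q)$, so it is $Q$ by (\ref{Qmin}). Thus $\lambda=(P-T)/N\to1$, and the minimizer is $U+o(1)$ in $H^1$, hence in $H^2$ by (\ref{stat}). A small change of $d$ and a shift in $y$ make the error orthogonal to $\nabla q_1$, and by oddness to $\nabla q_2$. Uniqueness in (\ref{LS}) and of the root shows that it is the dipole just constructed.

We prove stability of this dipole separately for perturbations that are odd and even under $\br\to-\br$. On odd functions, (\ref{cm}) shows that $L_-\ge0$ and that $L_-$ is coercive on $\psi^\perp$. The rotation mode $\zeta=x\psi_y-y\psi_x$ lies in the kernel of $L_+$. Both $\zeta$ and $Z=\partial_d\psi_X$ are derivatives of $\psi_X$ in $X$, so
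\[
2\zeta/d=\partial_y(q_1+q_2)+o(1),\qquad 2Z=-\partial_x(q_1+q_2)+o(1),\qquad \ip Z\psi=O^*(e^{-d}).
\]
Let $\tilde Z$ be the projection of $Z$ on $\psi^\perp$. Any odd $u\perp\psi$ can be written as $\gamma_1\zeta+\gamma_2\tilde Z+u_\perp$, with $u_\perp$ orthogonal to $\psi$, $\nabla q_1$ and $\nabla q_2$. Then $\ip{u_\perp}{q_j}=o(\|u_\perp\|)$, and (\ref{cp}), (\ref{hess}) and (\ref{root}) give
\[
\ip{L_+u}{u}\ge c'\epsilon K_1(d)\gamma_2^2-O^*(e^{-d})|\gamma_2|\,\|u_\perp\|+c'\|u_\perp\|_{H^1}^2
\ge c_\lambda\big(\gamma_2^2+\|u_\perp\|_{H^1}^2\big)
\]
with $c_\lambda>0$. The second variation of $H+\lambda N$ at fixed power is thus coercive modulo phase and rotation. This implies the nonlinear stability in Result 3 by the standard energy argument \cite{Weinstein,GSS}. An odd eigenvector with $\sigma\ne0$ has $u\perp\psi$, $\ip{L_-v}{v}>0$ and
\[
0\le\ip{L_+u}{u}=-(\sigma/\bar\sigma)\ip{L_-v}{v},
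\]
so $\sigma$ is imaginary.

Even perturbations transfer power between the lobes. The energy is indefinite on them, and we use instead the generalized eigenvalue form of (\ref{lin}), as in Ref.~\cite{CP}. The lowest eigenvalue $\nu$ of $L_-$ is negative, because its zero mode $\psi$ changes sign. The normalized eigenfunction $e$ is positive and even. By (\ref{cm}), the rest of the even spectrum lies in $[c,\infty)$. Since $L_-(q_1+q_2)\to0$, we have $\nu\to0$, and $q_1+q_2$ is a multiple of $e$ up to $o(1)$. On even functions (\ref{lin}) becomes
\[
L_+u=\mu Du,\qquad D=L_-^{-1},\qquad \mu=-\sigma^2 .
\]

Put $\mathcal K=L_+-\mu_0D$ with $\mu_0=c^2/2$. For nonzero even $u\perp\nabla q_1$, inequality (\ref{cp}) gives
\[
\ip{\mathcal Ku}{u}\ge\big(c/2-o(1)\big)\|u\|^2+\big(\mu_0/|\nu|-C'\big)\ip ue^2>0 .
\]
So $\mathcal K$ is positive on a subspace of codimension two. The translation modes span a plane $\mathcal T\subset\ker L_+$. From $L_-(\br\psi)=-2\nabla\psi$, the matrix of $D$ in the basis $\psi_x,\psi_y$ is $N/4$ times the identity. Hence $\mathcal K$ is negative definite on $\mathcal T$. It is then positive definite on the $\mathcal K$-orthogonal complement of $\mathcal T$, which is
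\[
\mathcal Y=\{u\in H^1\text{ even}: Du\perp\mathcal T\}.
\]
An eigenvector with $\mu\ne0$ lies in $\mathcal Y$. Thus $0<\ip{\mathcal Ku}{u}=(\mu-\mu_0)\ip{Du}{u}$, and $\mu$ is real.

Suppose that $\mu<0$. Then $\ip{Du}{u}<0$ and $\ip{L_+u}{u}>0$. As $D$ has only one negative direction, it is nonnegative on $\mathcal Y'=\{f\in\mathcal Y:f\perp Du\}$, and so is $L_+=\mathcal K+\mu_0D$. The subspaces $\mathcal T$, $\operatorname{span}u$ and $\mathcal Y'$ are mutually $L_+$-orthogonal and span all even functions. Hence $L_+\ge0$ on even functions. But $\ip{L_+(q_1+q_2)}{q_1+q_2}\to-4P(Q)<0$. Therefore $\mu>0$ and $\sigma$ is imaginary. Result 3 is proved.

For the tripole and the necklaces we use a criterion of Jones and Grillakis \cite{JG}. Suppose that in some symmetry class $L_-$ is invertible with $k$ negative eigenvalues, while $L_+$ has at least $k+1$. Then (\ref{lin}) has a positive eigenvalue. Indeed, the $(k+1)$-th min-max value of $L_++sL_-^{-1}$ is negative at $s=0$. It is positive for large $s$, since the form is at least $2\sqrt s-C$ on the positive subspace of $L_-$. The essential spectrum stays in $[\lambda,\infty)$. So zero is an eigenvalue for some $s>0$, and $\sigma=\sqrt s$ solves (\ref{lin}).

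Place the tripole on the $x$-axis, so that it is even in $x$ and in $y$. On functions odd in $y$ we have $L_-\ge c$ by (\ref{cm}), so it suffices to find a negative direction of $L_+$ there. We use a reflection argument in the spirit of Ref.~\cite{Lopes}. The rotation mode $\zeta\ne0$ is odd in both variables, and $\tilde\zeta=\zeta\operatorname{sgn}x\in H^1$ bends the tripole at its center. Let $\zeta_+=(\zeta+\tilde\zeta)/2$ and $f=\psi\zeta_+$. The forms of $L_+$ on $\zeta$ and $\tilde\zeta$ differ only in the nonlocal term. With $\hat f$ the unitary Fourier transform in $y$ and $\Lambda=\sqrt{1+\xi^2}$, we obtain
\[
\ip{L_+\tilde\zeta}{\tilde\zeta}=-4\int\frac{d\xi}{\Lambda}\left|\int_0^\infty e^{-\Lambda x}\hat f(x,\xi)\,dx\right|^2\le0 .
\]
If $L_+$ were nonnegative in this class, then $L_+\tilde\zeta=0$ and the inner integral would vanish. The latter means that $\tau=2Gf$ is zero for $x<0$. The pair $(\zeta_+,\tau)$ would then solve
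\[
\Delta\zeta_+=(\lambda-\theta)\zeta_+-\psi\tau,\qquad \Delta\tau=\tau-2\psi\zeta_+
\]
and vanish in a half-plane. Unique continuation gives $\zeta_+=0$, a contradiction. The tripole is therefore unstable.

For a necklace with $m\ge2$, take the functions that are even across every symmetry axis of the polygon. This class contains the ground state of $L_-$, whose eigenvalue is negative. By (\ref{cm}) it contains no other spectrum below $c$, so $k=1$. It also contains $Y=\sum q_j$, with $\ip{L_+Y}{Y}\to-4mP(Q)<0$.

For a second negative direction, move the positive lobes radially outward and the negative ones inward by $t$. Reflection in a nodal line sends $\psi_{X(t)}$ to $-\psi_{X(-t)}$, and reflection in an axis through a lobe preserves it. So $Z=\partial_t\psi_{X(t)}$ at $t=0$ lies in our class. The distances between first and between second neighbors become
\[
\sqrt{d^2+4t^2\cos^2(\pi/2m)}\qquad\text{and}\qquad d'\pm2t\sin(\pi/m),
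\]
where $d'=2d\cos(\pi/2m)<2d$. By (\ref{W}) and $W'(d)=0$, the force between first neighbors is $O(K_0(d'))$. They therefore contribute $O(K_0(d')/d)$ to $\partial_t^2W$. Second neighbors have equal signs, and since $K_0''>K_0$, each such pair contributes less than $-4A\sin^2(\pi/m)K_0(d')$.

Every triple of lobes contains two of equal sign, so $p\ge d+d'/2>d'$. The errors in (\ref{W}) and the more distant pairs are thus exponentially smaller than $K_0(d')$. By (\ref{hess}),
\[
\ip{L_+Z}{Z}\le-c'K_0(d'),\qquad \ip{L_+Z}{Y}^2=O^*(e^{-2d})=o(K_0(d')).
\]
Hence $L_+$ is negative definite on the span of $Y$ and $Z$, which proves Result 4. The unstable mode lies outside $\mathcal X_m$, so there is no conflict with Result 2.

The stable class in Result 3 includes beams with angular momentum. For small $\gamma\ne0$, the input $\psi+i\gamma\zeta$ has angular momentum $-2\gamma\|\zeta\|^2$ and stays close to a rotated dipole for all $z$. Result 3 also suggests why splitting was seen below $\lambda\approx1.9$ in Ref.~\cite{LYP}. By (\ref{W}) and (\ref{root}), the depth of the potential well is exponentially small in $1/(\lambda-1)$. Noise of fixed size can be expected to unbind such a pair although no mode grows.

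In conclusion, we have proved that two-dimensional dipoles with the Helmholtz response exist exactly for $\lambda>\alpha^2$, and that an out-of-phase pair has positive binding energy exactly for $N>2\alpha^2N_Q$. Near the threshold the dipole is spectrally stable, while the tripole and the larger necklaces are unstable. Our argument does not give the value of $\lambda_0$, so the upper edge $\lambda\approx4$ of Ref.~\cite{LYP} remains a numerical finding. We also leave open nonlinear stability without any symmetry, the existence of necklaces with $m\ge2$ at $\lambda\le1$, and the existence of nonminimizing dipoles with $\frac32N_Q<N\le2N_Q$.

\end{document}
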